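# Motion of a small black hole through fifth order in its mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small non-rotating black hole of mass $\mu$ is known to follow a geodesic of a smooth vacuum metric $g^0_{ab}+h^{\rm R}_{ab}$ through $O(\mu^2)$. We carry the matched asymptotic expansions three orders further. The nonlinear singular field $h^{\rm S}_{ab}$ is defined by a local recursion which respects time reversal. Its removal leaves a smooth vacuum metric in which the motion is geodesic through $O(\mu^3)$, and also through $O(\mu^4)$ once a single smooth term of $h^{\rm S}_{ab}$ is suitably fixed. The acceleration at $O(\mu^5)$ is found in closed form and is due entirely to absorption at the horizon. The linear part of $h^{\rm S}_{ab}$ agrees with the Detweiler–Whiting field, up to gauge, at every order in the distance.

As an example, the fifth order acceleration is evaluated for a circular orbit about a Schwarzschild black hole.

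## 1. Introduction

A black hole has no world line in the spacetime which contains it. To assign one, we divide the nearby geometry into a part which belongs to the hole and a smooth part through which the hole may be said to move. An equation of motion has content only when the rule for this division is given. In linear theory the rule is supplied by a Green's function. At higher orders the two parts interact, and the difficulty is to show that the hole's own part still exerts no force.

### 1.1. Newtonian tidal example

A body of mass $\mu$ in a slowly changing tidal field $\mathcal E_{ij}$ acquires a quadrupole moment $I_{ij}=-\alpha\mathcal E_{ij}+\beta\dot{\mathcal E}_{ij}$ and feels a force $-\frac12I^{jk}\partial_i\mathcal E_{jk}$. If $\mu$ is the only length associated with the body, then $\alpha\sim\mu^5$ and $\beta\sim\mu^6$. The acceleration has a reversible part of $O(\mu^4)$ and a frictional part of $O(\mu^5)$. At position $R\mathbf e$ and velocity $\mathbf v$ relative to a mass $M$, the frictional force is

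$$
-\frac{9\beta M^2}{R^8}\,\big[\mathbf v+2(\mathbf v\cdot\mathbf e)\mathbf e\big].\tag{1}
$$

In Newtonian gravity the body's own potential adds nothing to this. In general relativity its field couples nonlinearly to the tidal field. Dimensional analysis then allows an acceleration $\mu^3\epsilon_{ijk}\mathcal E_{jl}\mathcal B_{kl}$, where $\mathcal B_{ij}$ is the magnetic tidal field. This would be larger than either tidal effect, and it is the first of the terms which must be controlled beyond second order.

### 1.2. Self-force at first and second order

The first order equation of motion is due to Mino, Sasaki and Tanaka [2] and to Quinn and Wald [3]. Detweiler and Whiting [4] recast it as the geodesic equation of a smooth vacuum metric. Detweiler [1] obtained this description from the metric of a tidally distorted black hole, with a remainder of $O(\mu^2)$. He conjectured that the part of that metric linear in $\mu$ is the singular field of [4]. Gralla and Wald [5] later derived the first order motion from precise assumptions about a family of spacetimes.

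Pound [6] and Gralla [7] obtained the second order motion; see also [8]. Pound showed that it is again geodesic in a smooth vacuum metric. Upton, Pound and Musaeus [9] have given the second order field equations a distributional form, from which the motion follows by the Bianchi identity.

Several results apply at higher orders, but none gives the motion of a black hole in a specified regular metric. Pound [10] constructs the field outside a body at any order, with the motion left to be found order by order. Harte and collaborators [11] obtain laws of motion without perturbation theory, for material bodies. Hintz [12] constructs spacetimes containing a small black hole to all orders in $\mu$, but does not derive a self-force. Effective field theory starts from a regularized point particle and places finite size effects at fourth order [13]. Rahman *et al* [14] noted in 2026 that the motion in a completely specified regular metric had been derived only through second order.

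### 1.3. Self-force through fifth order

Our assumptions, (A1) and (A2) of section 2, are essentially those of [1]. The actual metric has a matched asymptotic expansion, and near the hole it begins as the tidally distorted Schwarzschild metric. In section 5 we define, for any vacuum metric $g$ and world line $\Gamma$, a singular field

$$
h^{\rm S}[g,\Gamma]=\sum_{n=1}^6m^nh_n[g,\Gamma],
$$

whose coefficients are universal polynomials in the curvature of $g$ and its derivatives on $\Gamma$.

**Theorem.** *Under (A1) and (A2) there is a gauge in which*

$$
g^{\rm act}=g^{\rm R}+h^{\rm S}[g^{\rm R},\Gamma]+h^{\rm D}+O(\mu^7).\tag{2}
$$

*Here $g^{\rm R}=g^0+h^{\rm R}$ is a smooth vacuum metric and $m=\mu+O(\mu^5)$ is constant. The term $h^{\rm D}$ is the linear field of a mass $\delta m$, a spin $S^i$ and two induced quadrupole moments, all of $O(\mu^6)$. Through $O(\mu^5)$, the pair $(g^{\rm R},\Gamma)$ is unique up to smooth coordinate transformations. The acceleration of $\Gamma$ in $g^{\rm R}$ is*

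$$
a_i=-\frac{16}{45}\mu^5\Big[\dot{\mathcal E}\cdot\nabla_i\mathcal E+\dot{\mathcal B}\cdot\nabla_i\mathcal B+2\frac{d^2}{dt^2}(\mathcal E\times\mathcal B)_i\Big]-\frac1\mu\mathcal B_{ij}S^j+O(\mu^6),\tag{3}
$$

*and, up to $O(\mu^7)$,*

$$
\delta\dot m=\frac{16}{45}\mu^6\big(\dot{\mathcal E}\cdot\dot{\mathcal E}+\dot{\mathcal B}\cdot\dot{\mathcal B}\big),\qquad
\dot S=\frac{32}{45}\mu^6\big(\mathcal E\times\dot{\mathcal E}+\mathcal B\times\dot{\mathcal B}\big).\tag{4}
$$

The three new orders differ in character. The absence of a $\mu^3$ term in (3) requires no adjustment of $h^{\rm S}$. The absence of a $\mu^4$ term is achieved by fixing one smooth term of $h_4$. The $\mu^5$ term cannot be removed in that way.

The rates (4) are Poisson's [15]. Goldberger and Rothstein [16] studied the frictional force on a black hole in effective field theory, and (3) has the form expected of a test body with quadrupole moments [17, 18]. What is new is the decomposition (2), together with the proof that the nonlinear field of the hole produces no other force through this order.

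Several of our tools are borrowed. The use of a tidally distorted black hole as a singular field follows [1, 6, 7]. The use of dimension and symmetry to limit local forces follows [18, 19]. Finite parts and distributional sources are used as in [5, 9, 20], and [12] contains a related construction based on the Bianchi identity.

### 1.4. Outline

Section 2 states the assumptions. Section 3 describes the coordinates and a parity rule for locally constructed fields, and section 4 collects the facts needed from linear theory. The singular field is constructed in section 5, and the theorem is proved in section 6. Section 7 treats a circular orbit, and section 8 describes what remains to be done. Three supporting derivations are in the appendices.

### 1.5. Conventions and notation

We set $G=c=1$. Indices $a,b,\ldots$ are spacetime indices and $i,j,\ldots$ are spatial. Also $r^2=x^ix^i$, $\hat n^i=x^i/r$, $\delta^3=\delta^3(x^i)$, and $\Delta$ is the flat Laplacian. The linearized Einstein operator is $\delta G$. The symbol $O(\mu^n)$ allows for powers of $\ln\mu$.

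On $\Gamma$, $t$ is proper time, $u^a$ is the four-velocity, and components refer to a Fermi–Walker frame. The tidal fields are $\mathcal E_{ij}=R_{titj}$ and $\mathcal B_{ij}=\frac12\epsilon_{ipq}R_{pqjt}$, and $\nabla_a\mathcal E_{ij}$ and $\nabla_a\mathcal B_{ij}$ denote the same components of $\nabla_aR_{bcde}$. The octupole moments $\mathcal E_{ijk}$ and $\mathcal B_{ijk}$ are the symmetric trace-free parts of $\nabla_k\mathcal E_{ij}$ and $\frac34\nabla_k\mathcal B_{ij}$. For symmetric tensors,

$$
A\cdot C=A_{ij}C_{ij},\qquad(A\times C)_i=\epsilon_{ijk}A_{jl}C_{kl}.
$$

All expansions are formal asymptotic series on a fixed interval of time. In particular, "smooth" and "vacuum" refer to Taylor series about $\Gamma$.

## 2. A tidally distorted black hole

### 2.1. Buffer region

Let $\mathcal R$ be the length scale of the background. For $\mu\ll r\ll\mathcal R$ the metric has a double expansion, which may be arranged in rows and columns [1, 18]. By a *tableau* we mean a formal sum of terms

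$$
\mu^nr^p(\ln\mu)^s(\ln r)^q\,\phi(t,\hat n),\qquad n\ge0,\quad p\ge-n,
$$

with $\phi$ smooth and with finitely many terms for each pair of integers $n,p$. Such a term has *degree* $p$ and lies in *row* $n$ and *column* $n+p$. A tableau is *smooth* if each row is a Taylor series in $x^i$.

A term of the Einstein tensor is assigned to column $n+p+2$. Columns $0$ to $c$ of the Einstein tensor then depend only upon columns $0$ to $c$ of the metric. A gauge transformation is generated by $\sum_{n\ge1}\mu^n\xi_n$, where $\xi_n$ is a series of the same kind with degree at least $1-n$.

### 2.2. Time-even and time-odd parts

The slowly varying tidal perturbation of a Schwarzschild black hole which is regular on the future horizon is known through column 3 [15]. We use the Regge–Wheeler form given in section 5 and appendix G of [1]. Define

$$
\mathcal E^{(2)}=\mathcal E_{ij}\hat n^i\hat n^j,\qquad
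\mathcal E^{(3)}=\mathcal E_{ijk}\hat n^i\hat n^j\hat n^k,
$$

$$
\mathcal B^{(2)}_i=\epsilon_{ipq}\hat n^p\mathcal B_{qj}\hat n^j,\qquad
\mathcal B^{(3)}_i=\epsilon_{ipq}\hat n^p\mathcal B_{qjk}\hat n^j\hat n^k .
$$

That solution is $g^{\rm tid}(\mu)+h^{\rm odd}$, where, with $f=1-2m/r$,

$$
\begin{aligned}
g^{\rm tid}(m)={}&-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2\\
&-\mathcal E^{(2)}\big[r^2(f^2dt^2+dr^2)+(r^2-2m^2)\,r^2d\Omega^2\big]\\
&-\tfrac13\mathcal E^{(3)}\big[r^2(r-m)(f^2dt^2+dr^2)+(r^3-2mr^2+\tfrac45m^3)\,r^2d\Omega^2\big]\\
&+\tfrac23r^2f\big[2\mathcal B^{(2)}_i+(r-\tfrac43m)\mathcal B^{(3)}_i\big]dt\,dx^i\\
&-\frac{2}{3f}(2r^3-3mr^2-6m^2r+6m^3)\dot{\mathcal E}^{(2)}dt\,dr+\frac{r^3}{3f}\dot{\mathcal B}^{(2)}_i\,dr\,dx^i .
\end{aligned}\tag{5}
$$

The remaining part lies in column 3 and begins in row 6:

$$
h^{\rm odd}=\frac{32\mu^6}{15r^3}\Big[\dot{\mathcal E}^{(2)}(dt^2+dx^idx^i)+2\dot{\mathcal B}^{(2)}_i\,dt\,dx^i\Big]+O(\mu^7).\tag{6}
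$$

Under $t\to-t$, with the magnetic moments changing sign, (5) keeps its form and (6) changes sign. Terms quadratic in the tidal fields first occur in column 4. The equations in columns 0–3 are therefore linear in the perturbation, and (5) satisfies them by itself.

We assume the following.

**(A1)** The actual metric $g^{\rm act}$ is a tableau which satisfies the vacuum Einstein equations for $r>0$. Its row 0 is a smooth vacuum metric $g^0$.

**(A2)** In suitable coordinates, columns 0–3 of $g^{\rm act}$ are those of $g^{\rm tid}(\mu)+h^{\rm odd}$, for some tidal moments which may depend upon $\mu$.

Assumption (A2) is what we mean by a small non-rotating black hole. No explicit knowledge of the later columns is needed.

## 3. Locally constructed fields

### 3.1. Adapted coordinates

The metric $g^{\rm tid}(0)$ is polynomial in $x^i$. Its axis $r=0$ is a geodesic, and the moments in (5) are its tidal moments there. Through $O(r^4)$, its coordinates differ from its Fermi normal coordinates by cubic and quartic polynomials which are linear in the moments and their first time derivatives.

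Given any vacuum metric $g$ and timelike curve $\Gamma$, we apply this same polynomial transformation to the Fermi–Walker coordinates and call the result *adapted coordinates*. For a geodesic, the Fermi form of a vacuum metric is determined through $O(r^3)$ by those moments and derivatives. Hence $g=g^{\rm tid}(0)+O(r^4)$ in adapted coordinates.

### 3.2. Natural fields and parity

Assign *dimension* $j+2$ to a frame component of the $j$th covariant derivative of the Riemann tensor on $\Gamma$, and fix a length $\lambda$. We call a field *natural* if it has two properties.

- Its components in adapted coordinates are series of terms
$$
K(t)\,r^p\,[\ln(r/\lambda)]^q\,\hat n^{i_1}\cdots\hat n^{i_\ell},
$$
finitely many at each degree, where $K$ is a universal polynomial in those curvature components. Terms $K\,\partial_{i_1}\cdots\partial_{i_\ell}\delta^3$, of degree $p=-3-\ell$, are also allowed.
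- The formula is covariant under rotations and reflections of the triad and under time reversal.

In row $n$ we require $\dim K=p+n$ for a metric perturbation. The dimension is then $p+n+2$ for the Einstein tensor and $p+n+3$ for its divergence. A vacuum metric expanded about a geodesic is natural, and so is each row of (5). Products and derivatives of natural fields about a geodesic are natural.

The reflection $(t,x^i)\to(-t,-x^i)$ multiplies $K$ by $(-1)^{\dim K}$ and a tensor with $s$ indices by $(-1)^s$. Thus, as a function of $x^i$, each term of a natural tensor has

$$
\text{parity}=(-1)^{\dim K+s}.\tag{7}
$$

For a metric perturbation this is $(-1)^{p+n}$, a pattern familiar at first and second order [9]. A homogeneous polynomial of degree $p$ has parity $(-1)^p$. Therefore *a smooth natural metric perturbation in an odd row is zero.*

We also need the natural scalars and vectors of low dimension. In vacuum, every $K$ is a polynomial in symmetric trace-free electric and magnetic moments of rank $\ell\ge2$ and dimension $\ell$, and in their time derivatives [21]. No scalar or vector can be linear in these, so none has dimension 1, 2 or 3. Inspection of the quadratic terms gives the following.

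- At dimension 4 the only vector is $\mathcal E\times\mathcal B$. There is no axial vector, because $\mathcal E\times\mathcal E=\mathcal B\times\mathcal B=0$.
- At dimension 5 the scalars are $\mathcal E\cdot\dot{\mathcal E}$ and $\mathcal B\cdot\dot{\mathcal B}$. Both are time derivatives of natural scalars.
- At dimension 5 the vectors are spanned by

$$
\mathcal E_{ijk}\mathcal E_{jk},\qquad\mathcal B_{ijk}\mathcal B_{jk},\qquad(\dot{\mathcal E}\times\mathcal B)_i,\qquad(\mathcal E\times\dot{\mathcal B})_i.\tag{8}
$$

## 4. Linear perturbations near a world line

A term $r^p(\ln r)^q\phi$ is locally integrable if $p\ge-2$. Otherwise we extend it to $r=0$ by its finite part: multiply by $(r/\lambda)^z$, continue analytically in $z$, and keep the constant term at $z=0$. Let $\mathcal D_p$ be spanned by these distributions of degree $p$ and, if $p\le-3$, by the derivatives of $\delta^3$ of order $-p-3$. All coefficients depend smoothly upon $t$.

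We use formal sums of such distributions, with degrees bounded below. On a smooth vacuum background the identities $\nabla^a\delta G_{ab}(k)=0$ and $\delta G(\mathcal L_\xi g)=0$ continue to hold. Appendix A proves the following.

**Lemma.** *Let $g$ be a smooth vacuum metric which equals $\eta_{ab}$ on the axis.*

*(a) If $\Sigma_{ab}$ is symmetric, conserved as a distribution and of degree at least $p-2$, then $\delta G(k)=\Sigma$ has a solution $k=\mathcal K\Sigma$ of degree at least $p$. The linear operator $\mathcal K$ preserves smoothness and, about a geodesic, naturalness.*

*(b) If $k$ has degree at least $p$ and $\delta G(k)=0$ as a distribution, then $k=w+\mathcal L_\xi g$. Here $w$ is a smooth solution of degree at least $p$, and $\xi$ has degree at least $p+1$.*

*(c) Let a smooth tableau have row 0 equal to $g$, and let its Einstein tensor vanish in the rows before row $n$ and in columns 0–3. It can be made vacuum by smooth changes confined to rows $\ge n$ and columns $\ge4$.*

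We write $T_1^{ab}$ for the stress-energy tensor of a unit point mass on $\Gamma$. In adapted coordinates $T_1^{ab}=u^au^b\delta^3$ and $\nabla_aT_1^{ab}=a^b\delta^3$.

## 5. Singular field $h^{\rm S}_{ab}$

In this section $g$ is a vacuum metric and $\Gamma$ is a geodesic. We construct natural fields $h_1,\ldots,h_6$ such that $g+\sum m^nh_n$ agrees with $g^{\rm tid}(m)$ in columns 0–3 and

$$
G\Big(g+\sum_{n=1}^6m^nh_n\Big)=O(m^7),\qquad r>0.\tag{9}
$$

### 5.1. The recursion

Let $H_n$ be the coefficient of $m^n$ in (5). Suppose that $h_1,\ldots,h_{n-1}$ have been found, and define $\Sigma_n$ by

$$
G\big(g+mh_1+\cdots+m^{n-1}h_{n-1}+m^nH_n\big)=m^n\Sigma_n+O(m^{n+1}),\qquad r>0.
$$

Then $\Sigma_n$ is natural, and the Bianchi identity shows that it is conserved for $r>0$. Its degree is at least $2-n$, because the Einstein equations already hold in columns 0–3. If $\Sigma_n$ has a natural extension $\hat\Sigma_n$ which is conserved as a distribution and obeys the same bound on the degree, we set

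$$
h_n=H_n-\mathcal K\hat\Sigma_n.\tag{10}
$$

This solves the equations in row $n$. The correction has degree at least $4-n$, so it leaves columns 0–3 alone.

We first try the finite part of $\Sigma_n$. Its divergence is natural, is supported on $\Gamma$, and has degree at least $1-n$. It is therefore a sum of terms

$$
K^b\,\partial_{i_1}\cdots\partial_{i_\ell}\delta^3,\qquad\ell\le n-4,\quad\dim K^b=n-\ell.\tag{11}
$$

For $n\le3$ there are no such terms. In general (7) requires $(-1)^\ell=(-1)^{n-\ell+1}$, so there are none for even $n$ either. Thus the finite part serves as $\hat\Sigma_n$ for $n=1,2,3,4$ and $6$. The case $n=4$ is where the force proportional to $\mathcal E\times\mathcal B$ would have appeared.

The leading term of $h_1$ is

$$
\frac2r(dt^2+dr^2)=\frac2r(dt^2+dx^idx^i)-2\partial_i\hat n_j\,dx^idx^j,
$$

which is the field of a unit mass plus a gauge term. The other terms have degree at least 1 and cannot produce a delta function. Hence, as a distribution,

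$$
\delta G(h_1)=8\pi T_1.\tag{12}
$$

### 5.2. The fifth row

For $n=5$ the divergence of the finite part is $A^b\delta^3+C^{ib}\partial_i\delta^3$, where $A^b$ has dimension 5 and $C^{ib}$ has dimension 4. We may add to the finite part a symmetric tensor $\tau^{ab}\delta^3$, whose divergence is $\dot\tau^{tb}\delta^3+\tau^{ib}\partial_i\delta^3$.

The antisymmetric part of $C^{ij}$ is dual to an axial vector of dimension 4 and is zero. We can therefore choose $\tau^{ib}=-C^{ib}$. The scalar $A^t$ is a time derivative, so there is a natural $\tau^{tt}$ with $\dot\tau^{tt}=-A^t$. The divergence which remains is purely spatial,

$$
F^i\delta^3,\qquad F^i=A^i-\dot C^{it},
$$

and $F^i$ is a universal combination of the four vectors (8).

To cancel it, define

$$
w_F=w_0-\mathcal K\,\delta G(w_0),\qquad w_0=-\frac1{4\pi}F_ix^i\,dt^2.
$$

This is a smooth natural solution of $\delta G(w_F)=0$ with $w_F=w_0+O(r^2)$. We make the replacement

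$$
h_4\to h_4+w_F,\tag{13}
$$

which disturbs neither the equations in row 4 nor columns 0–3.

The replacement changes $\Sigma_5$ by a field $U$, which is found by linearizing about $g+sw_F$ in place of $g$:

$$
\delta G_{g+sw_F}(h_1)=8\pi T_1+sU+O(s^2).\tag{14}
$$

Because $w_F$ vanishes on $\Gamma$, $U$ has degree at least $-2$ and is locally integrable. The metric $g+sw_F$ is vacuum up to $O(s^2)$, and in it $\Gamma$ has acceleration $-\frac12s\,\partial_i(w_F)_{tt}=sF_i/8\pi$. The Bianchi identity for (14) therefore gives $\nabla_aU^{at}=0$ and $\nabla_aU^{ai}=-F^i\delta^3$.

The sum of the original finite part, $\tau^{ab}\delta^3$ and $U$ is thus conserved, and it extends the new $\Sigma_5$. We take it as $\hat\Sigma_5$. The recursion then continues to $n=6$, and (9) is established.

For an accelerated world line we define $h^{\rm S}[g,\Gamma]$ by the same formulas in adapted coordinates, with a fixed polynomial expression for each coefficient $K$.

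### 5.3. Relation to the Detweiler–Whiting field

The Hadamard construction of the singular Green's function is local and covariant, and it does not distinguish future from past. Hence the expansion about a geodesic of the Detweiler–Whiting field $h^{\rm DW}$ of a unit mass is natural and belongs to row 1 [4, 22]. It also satisfies (12).

Apply part (b) of the lemma to $h_1-h^{\rm DW}$. Each step of its proof can be carried out with fields of definite parity. The degree $p$ part of $w$ then has parity $(-1)^{p+1}$ and must vanish. Thus

$$
h_1=h^{\rm DW}+\mathcal L_\xi g
$$

to all orders in $r$.

The same argument applies to every natural solution of (12). This proves the conjecture of [1], previously checked at low orders in $r$ [1, 23], provided that the tidal solution is normalized so that its first order part respects time reversal. Some such condition is necessary. The redefinition $\mathcal E\to\mathcal E+c\mu\dot{\mathcal E}$ adds to row 1 a smooth field which is not pure gauge.

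## 6. Regular field $h^{\rm R}_{ab}$

We now show that the actual metric has the form (2). The equation of motion emerges as the integrability condition in each row.

### 6.1. The induction

For $1\le n\le6$ we establish the following statement. After a gauge transformation which preserves columns 0–3, there are a smooth vacuum tableau $g$ and a constant $m=\mu+O(\mu^5)$ such that

$$
g^{\rm act}=g+h^{\rm S}[g,\Gamma]+\mu^nk+O(\mu^{n+1}),\qquad a=O(\mu^{n-1}).\tag{15}
$$

Here $\Gamma$ is the axis and $a$ is its acceleration in $g$. Row 0 of $g$ is $g^0$, and columns 0–3 of $g$ are those of $g^{\rm tid}(0)$. If $k$ contains $\ln\mu$, the linear arguments below apply to the coefficient of each power.

For $n=1$, add to $g^0$ the terms in columns 0–3 of $g^{\rm tid}(0)$ which come from the $\mu$ dependence of the moments. Part (c) of the lemma then provides $g$.

Suppose that (15) holds for some $n$. Appendix B shows that columns 0–3 of $g+h^{\rm S}[g,\Gamma]$ are those of $g^{\rm tid}(\mu)$. By (A2), *$k$ has degree at least $4-n$, apart from the leading term of (6) when $n=6$.*

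Each coefficient in $G(g+h^{\rm S})$ is a polynomial in the curvature, the acceleration and their derivatives. By (9), the terms proportional to $m^j$ with $j\le6$ vanish for a geodesic, so they are $O(\mu^{j+n-1})$. Only $j=1$ contributes to row $n$. With $\delta G$ linearized about $g$, the Einstein equations become

$$
\delta G(mh_1+\mu^nk)=O(\mu^{n+1}),\qquad r>0.
$$

As a distribution, $\delta G(h_1)$ differs from $8\pi T_1$ by a locally integrable function of $O(a)$. Consequently

$$
\delta G(mh_1+\mu^nk)=8\pi T+O(\mu^{n+1}),\qquad T=mT_1+\mu^nT',\tag{16}
$$

where $T'$ is supported on $\Gamma$ and has degree no lower than that of $k$ minus two, or $-2$, whichever is smaller. The Bianchi identity requires

$$
ma^b\delta^3+\mu^n\nabla_aT'^{ab}=O(\mu^{n+1}).\tag{17}
$$

### 6.2. The first five rows

If $n\le4$, then $T'$ has degree at least $-2$ and must vanish. Equation (17) gives $a=O(\mu^n)$. *The case $n=4$ is the third order equation of motion.*

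If $n=5$, then $T'^{ab}=t^{ab}\delta^3$. The $\partial_i\delta^3$ terms of (17) give $t^{ib}=0$. The other terms then give $\dot t^{tt}=0$ and $a=O(\mu^5)$. We add the constant $\mu^5t^{tt}$ to $m$, which subtracts $t^{tt}h_1$ from $k$ and removes $T'$.

In each case (16) now reduces to the distributional equation $\delta G(k)=0$ on $g^0$. Part (b) of the lemma gives $k=w+\mathcal L_\xi g^0$, with $w$ smooth and of degree at least $4-n$, and with $\xi$ of degree at least $5-n$. We remove $\mu^n\mathcal L_\xi g^0$ by a gauge transformation. We add $\mu^nw$ to $g$ and restore the vacuum equations in later rows with part (c).

Neither operation affects columns 0–3. The change in $g$ alters $h^{\rm S}$ by $O(\mu^{n+1})$ and $a$ by $O(\mu^n)$. Thus (15) holds for $n+1$.

### 6.3. The sixth row

The horizon first makes itself felt at $n=6$. The leading term of (6) is

$$
I^{jk}\partial_j\partial_k\frac1r\,(dt^2+dx^idx^i)-\frac83\epsilon_{ipq}J^{pk}\partial_q\partial_k\frac1r\,dt\,dx^i,
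$$

with

$$
I_{ij}=\frac{32}{45}\mu^6\dot{\mathcal E}_{ij},\qquad J_{ij}=\frac{8}{15}\mu^6\dot{\mathcal B}_{ij}.\tag{18}
$$

We extend it to $r=0$ by treating the derivatives as distributional. The terms of degree $-5$ in $T$ are then

$$
T^{tt}=\tfrac12I^{jk}\partial_j\partial_k\delta^3,\qquad T^{ti}=\tfrac13\epsilon_{ipq}J^{pk}\partial_q\partial_k\delta^3,\qquad T^{ij}=0.\tag{19}
$$

Every other term of $T$ has at most one derivative of $\delta^3$. For a test tensor $\varphi_{ab}$ we may therefore write

$$
\frac12\int T^{ab}\varphi_{ab}\,dV=\int\Big[\tfrac12(mu^au^b+t^{ab})\varphi_{ab}+\tfrac12t^{abi}\nabla_i\varphi_{ab}-\tfrac12I\cdot\delta\mathcal E-\tfrac23J\cdot\delta\mathcal B\Big]dt,\tag{20}
$$

with unknown coefficients $t^{ab}$ and $t^{abi}$ of $O(\mu^6)$. Here $\delta\mathcal E_{ij}=\delta R_{titj}$ and $\delta\mathcal B_{ij}=\frac12\epsilon_{ipq}\delta R_{pqjt}$ are components of the change in $R_{abcd}$ produced by $\varphi$. Their terms with two spatial derivatives are $-\frac12\partial_i\partial_j\varphi_{tt}$ and $-\frac12\epsilon_{ipq}\partial_j\partial_p\varphi_{qt}$, which reproduce (19).

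The coefficient $t^{tti}$ is a mass dipole moment. Displace $\Gamma$ by $t^{tti}/m=O(\mu^5)$. This only transfers terms between $mh_1$ and $\mu^6k$, so $T$ is unchanged at this order. The dipole is absorbed into $mT_1$, and the acceleration is still $O(\mu^5)$. Thus we may take $t^{tti}=0$.

Appendix C shows that conservation of (20) determines the remaining coefficients in terms of a mass $\delta m$ and a spin $S^i$, and that it requires

$$
\begin{aligned}
\delta\dot m&=\tfrac12I\cdot\dot{\mathcal E}+\tfrac23J\cdot\dot{\mathcal B},\qquad\dot S=-I\times\mathcal E-\tfrac43J\times\mathcal B,\\
ma_i&=-\mathcal B_{ij}S^j-\tfrac12I\cdot\nabla_i\mathcal E-\tfrac23J\cdot\nabla_i\mathcal B-\frac{d}{dt}\big(I\times\mathcal B-\tfrac43J\times\mathcal E\big)_i .
\end{aligned}\tag{21}
$$

With (18), the quantity in the last parentheses is $\frac{32}{45}\mu^6\,d(\mathcal E\times\mathcal B)/dt$. Equations (21) are then (3) and (4).

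The distribution $8\pi T-\delta G(mh_1)$ is $O(\mu^6)$ and is conserved at that order. Let $h^{\rm D}$ be the result of applying $\mathcal K$ to its row 6. Then $\mu^6k-h^{\rm D}$ solves the homogeneous equation. By part (b) of the lemma it can be absorbed into $g$ and a gauge transformation, as before. This changes $a$ only at $O(\mu^6)$ and gives (2), with $g^{\rm R}=g$.

### 6.4. Uniqueness

Consider two decompositions (2) of the same spacetime. Suppose that the gauge transformation between them, and the differences in $g^{\rm R}$ and in $m$, are $O(\mu^n)$. Suppose also that the world lines are separated by $\mu^{n-1}D^i$ at leading order. This is true for $n=1$, with $D^i=0$. For $n\le5$, row $n$ gives

$$
\mathcal L_\xi g^0=w+c\,h_1+h_{\rm dip},\qquad r>0,\tag{22}
$$

where $w$ is smooth and $c$ comes from the difference in mass. The field $h_{\rm dip}$ results from displacing $h_1$. It has degree at least $-2$, and its leading $tt$ component is $2D_i\hat n^i/r^2$.

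The lowest degree part of $\mathcal L_\xi g^0$ consists of $\partial_i\xi_t$ and $2\partial_{(i}\xi_{j)}$, and these determine all second spatial derivatives of that part of $\xi$. Thus a leading term of $\xi$ with negative degree $p$ gives a nonzero term of degree $p-1$. The $tt$ component of $\mathcal L_\xi g^0$, however, has degree no lower than that of $\xi$.

It follows from (22) that $\xi$ has degree at least $-1$, and the $tt$ component gives $D^i=0$. Then $\xi$ has degree at least 0, and the $tt$ component gives $c=0$. Now $\mathcal L_\xi g^0$ is smooth, and the same observation about second derivatives shows, degree by degree, that $\xi$ is smooth.

Applying this smooth transformation to one of the pairs $(g^{\rm R},\Gamma)$ advances $n$ by one. For $n=6$ the right side of (22) also contains the difference of the two fields $h^{\rm D}$. This has degree at least $-2$ and no $tt$ component of degree $-2$, so again $D^i=0$. The proof of the theorem is complete.

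### 6.5. Dependence upon gauge and convention

The construction is covariant, so $h^{\rm R}$ may be put into any smoothly related gauge. With $\nabla_a$ and the normalization of $u^a$ now taken from $g^0$, equation (3) implies

$$
u^b\nabla_bu^a=-(\delta^a_e+u^au_e)\,g_{\rm R}^{ed}\big(\nabla_bh^{\rm R}_{cd}-\tfrac12\nabla_dh^{\rm R}_{bc}\big)u^bu^c+O(\mu^5),
$$

where $g_{\rm R}^{ed}$ is the inverse of $g^0+h^{\rm R}$. Expansion of the right side gives the self-force through fourth order.

Pound [6] has pointed out that any motion is geodesic in some metric, if smooth terms may be moved freely between $h^{\rm S}$ and $h^{\rm R}$. Naturalness removes almost all of this freedom. Rows 1, 3 and 5 admit no smooth natural field at all. In row 2 such a field has $w_{ti}=\partial_iw_{tt}=0$ on $\Gamma$, because there is no vector of dimension 2 or 3, and so it produces no acceleration.

Among the first five rows, only row 4 can hide a force, and (13) makes use of this. If $\mu^4w_F$ were left in the regular metric, the acceleration would be $\mu^4F_i/8\pi+O(\mu^5)$. We have not evaluated the four numerical coefficients in $F_i$ and do not claim that they vanish.

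The steps with $n\le4$ do not use (13). The third order result therefore holds for every $\lambda$ and for every natural choice of $h_1$, $h_2$ and $h_3$ which agrees with (5) in columns 0–3 and solves the field equations.

## 7. An example: circular orbits of the Schwarzschild metric

Let $g^0$ be the Schwarzschild metric of mass $M$, and let the orbit be a circle of radius $R$ at lowest order. The right side of (3) is already $O(\mu^5)$, so it may be evaluated on this geodesic. Define

$$
\Omega^2=\frac M{R^3},\qquad v^2=\frac{M}{R-2M},\qquad\gamma^2=\frac1{1-v^2}.
$$

The comoving triad $(e_r,e_\phi,e_z)$ rotates about $e_z$, relative to a parallel triad, at the rate $\Omega$ in proper time. In this triad $\mathcal E_{ij}$ is constant and diagonal, with $\mathcal E_{\phi\phi}-\mathcal E_{rr}=3\Omega^2\gamma^2$. The only magnetic component is $\mathcal B_{rz}=-3\Omega^2\gamma^2v$. Equations (4) give

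$$
\delta\dot m=\Omega\dot S_z=\frac{32}{5}\mu^6\Omega^6\gamma^4(1+v^2),
$$

in agreement with [15].

The tangential acceleration follows from (C.3), applied to the static Killing vector. With $W=\gamma(1-2M/R)^{1/2}$, this vector has $u^a\xi_a=-W$, $\xi_\phi=-Wv$ and $\theta=-\Omega Wv^2e_z$ in the comoving frame, and $P^i\xi_i$ is constant. Thus $\mu a_\phi=-(1+v^2)\,\delta\dot m/v$, or

$$
a_\phi=-\frac{32}{5}\,\frac{\mu^5M^3}{R^9}\Big(\frac{R-M}{R-3M}\Big)^2\Big(\frac{R-2M}{M}\Big)^{1/2}.
$$

For $R\gg M$, $\mu a_\phi$ reduces to the Newtonian force (1) with $\beta=\frac{32}{45}\mu^6$.

## 8. Future prospects

The dissipative part of the third order self-force enters an inspiral at second post-adiabatic order [14]. The theorem supplies the equation of motion and the definition of the regular field for such a calculation.

We have specified $h^{\rm S}$ completely but have displayed only its columns 0–3. A third order calculation also needs column 4 of the first three rows, which (10) reduces to finitely many flat Poisson equations. The metric of Poisson and Vlasov [24] includes column 4 in another gauge and should provide a useful check.

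A rapidly rotating hole is not covered here. Its spin is an additional local vector, and the enumeration of section 3.2 would have to be repeated. Nor have we estimated the remainders over a radiation reaction time.

## Appendix A. Proof of the lemma

We first show that $\Delta$ maps $\mathcal D_p$ onto $\mathcal D_{p-2}$. With $\sigma=\ln(r/\lambda)$ and $r>0$,

$$
\Delta(r^p\psi)=r^{p-2}\big[\partial_\sigma^2+(2p+1)\partial_\sigma+p(p+1)+\Delta_{S^2}\big]\psi .
$$

Consider the bracket acting on polynomials in $\sigma$. It is invertible on the complement of the spherical harmonics with $\ell(\ell+1)=p(p+1)$. On those harmonics it is onto, because $2p+1\ne0$. Taking the finite part of a solution leaves an error made of derivatives of $\delta^3$, which is removed with the corresponding derivatives of $1/r$.

An element of $\mathcal D_p$ whose Laplacian is a polynomial is smooth, by Weyl's lemma. It is therefore a homogeneous polynomial, and it vanishes if $p<0$.

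Let $\delta G_0$ be the flat linearized Einstein operator with time derivatives omitted. With $\bar k$ the trace reverse of $k$ and $Z_b=\partial_i\bar k_{ib}$,

$$
2\,\delta G_0(k)_{ab}=-\Delta\bar k_{ab}+2\partial_{(a}Z_{b)}-\eta_{ab}\partial_iZ_i.\tag{A.1}
$$

This lowers the degree by two, while $\delta G-\delta G_0$ lowers it by at most one.

**(a)** The part $\Sigma'$ of $\Sigma$ with degree $p-2$ satisfies $\partial_i\Sigma'_{ib}=0$. Solve $\Delta\bar k=-2\Sigma'$ in $\mathcal D_p$. Then $\Delta Z_b=0$, so $Z_b$ is a harmonic polynomial of degree $p-1$.

Each $\partial_j$ maps the harmonic polynomials of degree $p$ onto those of degree $p-1$. We can therefore set $Z_b=0$ by adding harmonic polynomials to $\bar k_{1t}$, $\bar k_{11}$, $\bar k_{22}$ and $\bar k_{33}$. Then $\delta G_0(k)=\Sigma'$.

The remaining freedom is the addition of a harmonic polynomial tensor of degree $p$ with $Z_b=0$. We fix it by requiring $\bar k$ to be orthogonal to all such tensors on the sphere $r=\lambda$, with the sum over Cartesian components as the inner product. The solution is now unique. Hence it is covariant under rotations, reflections and time reversal, and it is polynomial when $\Sigma'$ is.

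The difference $\Sigma-\delta G(k)$ is conserved and has degree at least $p-1$. Iteration defines $\mathcal K$.

**(b)** Suppose more generally that $\delta G(k)$ is smooth, and let $k'$ be the part of $k$ with degree $p$. Then $\delta G_0(k')$ is a polynomial. Solve $\Delta\xi_b=Z_b(k')$ in $\mathcal D_{p+1}$. With time derivatives omitted, $w'=k'-2\partial_{(a}\xi_{b)}$ has $Z_b=0$. By (A.1) its Laplacian is a polynomial, so $w'$ is a polynomial.

The field $k-w'-\mathcal L_\xi g$ has degree at least $p+1$, and $\delta G$ of it is smooth. Iteration gives $k=w+\mathcal L_\xi g$, and then $\delta G(w)=\delta G(k)$.

**(c)** The first nonzero row of the Einstein tensor, say $\mu^j\Sigma$, is smooth and has degree at least $2-j$. It is conserved on $g$ by the Bianchi identity. Subtracting $\mu^j\mathcal K\Sigma$ from the metric removes this row and changes only columns $\ge4$. Repeat for each later row.

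## Appendix B. Stability of columns 0–3

Let $g$ be a smooth vacuum tableau whose columns 0–3 are those of $g^{\rm tid}(0)$. The field $h^{\rm S}[g,\Gamma]$ is defined in the adapted coordinates of $g$, and we must express it in the given coordinates.

Assign weight one to $\mu$ and to $x^i$, so that the weight of a metric term is its column. For $g^{\rm tid}(0)$ the given coordinates are adapted up to $O(r^5)$. The metric $g$ differs from $g^{\rm tid}(0)$ at weight 4. The connections therefore differ at weight 3, the curvatures at weight 2, and the first derivatives of the curvatures at weight 1.

On the axis, the quadrupole moments change by $O(\mu^2)$, while their time derivatives and the octupole moments change by $O(\mu)$ at most. These changes affect (5) only in columns $\ge4$.

The proper time changes by $O(\mu^4)$. The Fermi–Walker triad changes by a rotation through an angle of $O(\mu^3)$ and by terms of $O(\mu^4)$. Apart from that rotation and the shift in time, the orthogonal geodesics and the polynomial transformation of section 3.1 change at weight 5. Thus the adapted coordinates differ from the given ones in three ways:

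- A displacement of weight at least 5 changes a tableau only in columns $\ge4$.
- A shift of $t$ by an $O(\mu^4)$ function of $t$ alone has the same property.
- A rotation of $O(\mu^3)$ acts trivially on column 0, which is spherically symmetric, except through the time derivative of its angle. That effect, and the effect on later columns, have weight at least 4.

Finally, $m-\mu=O(\mu^5)$ first enters in column 4. Hence columns 0–3 of $g+h^{\rm S}[g,\Gamma]$ are those of $g^{\rm tid}(\mu)$.

## Appendix C. Conservation of the sixth order source

This is the standard multipole calculation [17], repeated to fix signs and the choice of world line. Conservation means that (20) vanishes for $\varphi=\mathcal L_\xi g$, for every $\xi$ of compact support. The acceleration may be ignored in terms which are already $O(\mu^6)$. We use the vacuum identities

$$
R_{pqjt}=\epsilon_{pqi}\mathcal B_{ij},\qquad R_{pqjk}=-\epsilon_{pqi}\epsilon_{jkl}\mathcal E_{il},
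$$

and define $\theta_p=\frac12\epsilon_{pij}\nabla_i\xi_j$ and $b_i=\nabla_t\xi_i$.

Because $\delta R_{abcd}=\mathcal L_\xi R_{abcd}$, the quadrupole terms contain no second derivatives of $\xi$. The coefficient of $\nabla_{(i}\nabla_{j)}\xi_b$ then gives $t^{b(ji)}=0$. Thus $t^{kji}$ is symmetric in one pair of indices and antisymmetric in another, and it vanishes. With $t^{tti}=0$, the only dipole left is $t^{tji}=\frac12\epsilon_{pij}S^p$. The Ricci identity converts its contribution to

$$
\tfrac12\epsilon_{pij}S^p\nabla_i(\nabla_t\xi_j+\nabla_j\xi_t)=S\cdot\dot\theta-\mathcal B_{ij}S^i\xi^j.
$$

In $\mathcal L_\xi R_{abcd}$, the terms containing $\nabla_{(a}\xi_{b)}$ merely redefine $t^{ab}$, and we call the result $\tilde t^{ab}$. The rest of $\nabla_a\xi_b$ acts on the frame as a rotation $\theta$ and a boost $b$, so that

$$
\begin{aligned}
I\cdot\delta\mathcal E&=\xi^aI\cdot\nabla_a\mathcal E+2\theta\cdot(I\times\mathcal E)-2b\cdot(I\times\mathcal B),\\
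J\cdot\delta\mathcal B&=\xi^aJ\cdot\nabla_a\mathcal B+2\theta\cdot(J\times\mathcal B)+2b\cdot(J\times\mathcal E).
\end{aligned}
$$

The conservation law becomes

$$
\int\Big[(mu^au^b+\tilde t^{ab})\nabla_a\xi_b+S\cdot\dot\theta-\mathcal B_{ij}S^i\xi^j+\Phi_a\xi^a+N\cdot\theta+P\cdot b\Big]dt=0,\tag{C.1}
$$

where

$$
\Phi_a=-\tfrac12I\cdot\nabla_a\mathcal E-\tfrac23J\cdot\nabla_a\mathcal B,\qquad
N=-I\times\mathcal E-\tfrac43J\times\mathcal B,\qquad
P=I\times\mathcal B-\tfrac43J\times\mathcal E.
$$

On $\Gamma$, the functions $\xi^a$ and $\nabla_i\xi_a$ are independent. The coefficients of $\nabla_i\xi_t$ and $\nabla_{(i}\xi_{j)}$ give $\tilde t^{ti}=\tilde t^{ij}=0$. Put $\delta m=\tilde t^{tt}$. After integration by parts, the coefficients of $\xi^t$, $\theta$ and $\xi^i$ give

$$
\delta\dot m=-\Phi_t,\qquad\dot S=N,\qquad ma_i=\Phi_i-\mathcal B_{ij}S^j-\dot P_i.\tag{C.2}
$$

These are equations (21).

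If $\xi^a$ is a Killing vector, the integrand of (C.1) vanishes at each point. Together with (C.2) this gives

$$
ma^i\xi_i+\delta\dot m\,u^a\xi_a+\frac d{dt}\big(P^i\xi_i+S\cdot\theta\big)=0.\tag{C.3}
$$
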